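\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Sp}{S^{*}(\Rn)}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}(\Rn)}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dlog}[1]{\frac{\mathrm{d}#1}{#1}}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The parabolic characterization of Hardy spaces for FIOs]{A short proof of the parabolic characterization of Hardy spaces for Fourier integral operators}
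\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rozendaal's theorem that, for $1<p<\infty$, the norm of $\Hp$ is equivalent to an $L^{p}$ norm of parabolic frequency localizations. Both inequalities come from one symmetric pointwise estimate between two families of wave packets at a fixed scale. The analytic input consists of the scalar Hardy--Littlewood maximal theorem and the classical Littlewood--Paley inequality. No theorem about tent spaces or about $\Hp$ is used.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, the norm of $L^{p}(\Rn)$ can be recovered from a conical square function as well as from a vertical one. This article concerns the counterpart of that fact for the Hardy spaces for Fourier integral operators (FIOs). These spaces, denoted by $\Hp$, were constructed by Smith \cite{Smith} for $p=1$ and by Hassell, Portal and Rozendaal \cite{HPR} for $1\leq p\leq\infty$. They are preserved by suitable FIOs of order zero, which on $L^{p}(\Rn)$ in general lose derivatives \cite{SSS}.

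The norm of $\Hp$ is that of a conical square function on the cosphere bundle $\Sp=\Rn\times S^{n-1}$. It is built from wave packets $\psi_{\w,\sigma}$, which live at frequencies of size $\sigma^{-1}$ within an angle of about $\sqrt{\sigma}$ from $\w$. Rozendaal \cite{Roz} found a much more convenient norm, which involves only the multipliers $\ph_{\w}=\int_{0}^{4}\psi_{\w,\tau}\dlog{\tau}$. Each $\ph_{\w}$ is supported in a paraboloid with axis $\w$. The precise definitions are in Section \ref{subsec:packets}.

\begin{theorem}[{\cite[Theorem 1.1]{Roz}}]\label{thm:intro}
Let $p\in(1,\infty)$, and let $q\in C^{\infty}_{c}(\Rn)$ be equal to $1$ on $\{|\zeta|\leq2\}$. A distribution $f\in\Sw'(\Rn)$ belongs to $\Hp$ precisely when $q(D)f\in L^{p}(\Rn)$, $\ph_{\w}(D)f\in L^{p}(\Rn)$ for almost every $\w\in S^{n-1}$, and the integral below is finite. For such $f$,
\[
\|f\|_{\Hp}\eqsim\|q(D)f\|_{L^{p}(\Rn)}+\Big(\int_{\Sp}|\ph_{\w}(D)f(x)|^{p}\ud x\ud\w\Big)^{1/p},
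\]
with constants independent of $f$.
\end{theorem}

The proof in \cite{Roz} rests on a large part of the theory in \cite{HPR}. The packets $\psi_{\w,\sigma}$ are first replaced by the Littlewood--Paley pieces $\theta_{\w,\sigma}$ of $\ph_{\w}$. This uses the boundedness on tent spaces of operators with off-singularity bounds \cite[Theorem 3.7]{HPR}. One inequality is then obtained from a second system of cutoffs and a quantitative change of aperture. The other is deduced from the density, duality and invariance theorems for $\Hp$ in \cite[Section 6]{HPR}. The low frequencies are handled by the Sobolev embeddings \cite[Theorem 7.4]{HPR}.

A second method is due to Fan, Liu, Rozendaal and Song \cite{FLRS}, who treated $p=1$ starting from the change of wave packets in \cite{Roz}. It was extended to $p<1$ by Liu, Rozendaal and Song \cite{LRS}. In these works the conical square function is bounded by way of a maximal function of Peetre type and the vector-valued maximal theorem. For the opposite inequality they use a general comparison of vertical and conical square functions \cite[Proposition 2.1]{AHM}, which fails for $p>2$.

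We work directly from the definition of $\Hp$ and need none of these results. The point is that the angular localization in either family of packets can be undone by integrating over the sphere. As a result, each family is reproduced by the other \emph{at the same scale}, and the associated transforms $W$ and $V$ satisfy
\begin{equation}\label{eq:intro}
|V_{\sigma}f|\lesssim P_{\sigma}W_{\sigma}f\quad\text{and}\quad|W_{\sigma}f|\lesssim P_{\sigma}V_{\sigma}f.
\end{equation}
Here $P_{\sigma}$ averages the absolute value of a function on $\Sp$ at scale $\sqrt{\sigma}$. It absorbs the ball averages in the conical square function, whether they stand to its left or to its right. Hence \eqref{eq:intro} shows that the conical norm of $Wf$ is equivalent to the vertical norm of $Vf$, and Littlewood--Paley theory on $\Rn$ finishes the proof. In this way one estimate changes the wave packets and removes the cones, for both inequalities and all $1<p<\infty$.

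The closest precedents are \cite{FLRS,LRS}. Our upper bound for $\|f\|_{\Hp}$ follows their plan of pointwise domination on $\Sp$, and the device of dividing by $\int_{S^{n-1}}\ph_{\nu}\ud\nu$ on a dyadic annulus is theirs as well (see \cite[Section 2.3]{FLRS} and \cite[Section 2.4]{LRS}). The packets $\theta_{\w,\sigma}$ come from \cite{Roz}. Lemma \ref{lem:transfer} combines the averaging trick of \cite{CMS} with a classical argument from \cite[p.~91]{Stein70} and \cite{FS}, and Lemma \ref{lem:kernel} is a form of the usual kernel bound for dyadic-parabolic pieces \cite{SSS}. Both are proved in full below. The simplification lies in the symmetric use of \eqref{eq:intro}, together with a direct treatment of the low frequencies.

Section \ref{sec:square} contains the lemma on $P_{\sigma}$. In Section \ref{sec:packets} we define $\Hp$ and prove \eqref{eq:intro}, and in Section \ref{sec:char} we deduce Theorem \ref{thm:intro}.

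\subsection{Notation}

The dimension $n\geq2$ is fixed, as is the function $q$ from Theorem \ref{thm:intro}. We write $\hat{\zeta}=\zeta/|\zeta|$, $\F$ for the Fourier transform, $\eta(D)f=\F^{-1}(\eta\,\F f)$, and $\fint_{B}$ for the average over $B$. For $g\in\Sw'(\Rn)$, $\|g\|_{p}$ is the $L^{p}(\Rn)$ norm of $g$, taken to be $\infty$ if $g\notin L^{p}(\Rn)$. All inequalities between norms are meant in $[0,\infty]$. The constants in $\lesssim$ and $\eqsim$ depend only on $n$, $p$ and the fixed cutoff functions.

\section{Square functions over the cosphere bundle}\label{sec:square}

Here we recall the tent space norm and prove the one fact about it that we need. Let $\Sp$ carry the measure $\mathrm{d}x\ud\w$ and the sub-Riemannian metric $d$ determined by the product metric and the contact form $\w\cdot\mathrm{d}x$. All that matters about $d$ and its open balls is that
\begin{gather}
d((x,\w),(y,\nu))^{2}\eqsim|x-y|^{2}+|\w\cdot(x-y)|+|\w-\nu|^{2},\label{eq:metric}\\
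|B_{\tau}(x,\w)|\eqsim\min(\tau^{2n},\tau^{n})\qquad(\tau>0);\label{eq:volume}
\end{gather}
see \cite[Lemmas 2.1 and 2.3]{HPR}. By \eqref{eq:volume} the measure is doubling. The centered Hardy--Littlewood maximal operator $M$ is therefore bounded on $L^{p}(\Sp)$ for $1<p\leq\infty$ \cite[Section I.3]{Stein93}.

In this section $a$ and $b$ denote points of $\Sp$. For $\sigma>0$ let
\[
k_{\sigma}(a,b):=\sigma^{-n}\big(1+\sigma^{-1/2}d(a,b)\big)^{-2n-1},
\]
and for a measurable function $g$ on $\Sp$ set
\[
P_{\sigma}g(a):=\int_{\Sp}k_{\sigma}(a,b)|g(b)|\ud b,\qquad
A_{\sigma}g(a):=\Big(\fint_{B_{\sqrt{\sigma}}(a)}|g(b)|^{2}\ud b\Big)^{1/2}.
\]
We view a measurable function $F$ on $\Sp\times(0,\infty)$ as a family $(F_{\sigma})_{\sigma>0}$ of functions on $\Sp$, and we write $PF:=(P_{\sigma}F_{\sigma})_{\sigma>0}$ and $AF:=(A_{\sigma}F_{\sigma})_{\sigma>0}$.

\begin{definition}
For $p\in(1,\infty)$, the \emph{vertical norm} and the \emph{tent space norm} of $F$ are
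\[
\|F\|_{E^{p}}:=\Big\|\Big(\int_{0}^{\infty}|F_{\sigma}|^{2}\dlog{\sigma}\Big)^{1/2}\Big\|_{L^{p}(\Sp)}\quad\text{and}\quad\|F\|_{T^{p}}:=\|AF\|_{E^{p}}.
\]
\end{definition}

These norms are not equivalent for $p\neq2$, but $P$ allows one to pass from either of them to the other.

\begin{lemma}\label{lem:transfer}
Let $p\in(1,\infty)$, and let $F$ and $G$ be measurable with $|F|\leq PG$. Then
\[
\|F\|_{T^{p}}\lesssim\|G\|_{E^{p}}\quad\text{and}\quad\|F\|_{E^{p}}\lesssim\|G\|_{T^{p}}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, $k_{\sigma}(a,b)$ changes by at most a factor $2^{2n+1}$ when $a$ or $b$ is moved a distance less than $\sqrt{\sigma}$. Moving $a$ gives $AF\lesssim PG$. Moving $b$, and using Tonelli's theorem, \eqref{eq:volume} and the Cauchy--Schwarz inequality, gives
\begin{align*}
P_{\sigma}g(a)&\eqsim\int_{\Sp}|g(b)|\fint_{B_{\sqrt{\sigma}}(b)}k_{\sigma}(a,b')\ud b'\ud b\\
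&\eqsim\int_{\Sp}k_{\sigma}(a,b')\fint_{B_{\sqrt{\sigma}}(b')}|g(b)|\ud b\ud b'\leq P_{\sigma}A_{\sigma}g(a),
\end{align*}
so that $|F|\lesssim PAG$. Both claims thus follow by taking $U=|G|$ and $U=AG$ in
\begin{equation}\label{eq:Pbounded}
\|PU\|_{E^{p}}\lesssim\|U\|_{E^{p}}\qquad(U\geq0).
\end{equation}

To prove \eqref{eq:Pbounded}, split the integral defining $P_{\sigma}$ into dyadic annuli. Since $|B_{2^{j}\sqrt{\sigma}}(a)|\lesssim2^{2nj}\sigma^{n}$, one obtains
\[
P_{\sigma}h(a)\lesssim\sum_{j=0}^{\infty}2^{-j}\fint_{B_{2^{j}\sqrt{\sigma}}(a)}|h(b)|\ud b\lesssim Mh(a).
\]
In particular $P_{\sigma}1\lesssim1$, so $(P_{\sigma}U_{\sigma})^{2}\lesssim P_{\sigma}(U_{\sigma}^{2})$ by Cauchy--Schwarz. Let $p\geq2$, and let $h\geq0$ have norm one in $L^{(p/2)'}(\Sp)$. Since $k_{\sigma}$ is symmetric and $(p/2)'>1$,
\begin{align*}
\int_{\Sp}\int_{0}^{\infty}(P_{\sigma}U_{\sigma})^{2}\,h\,\dlog{\sigma}\ud a
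&\lesssim\int_{\Sp}\int_{0}^{\infty}U_{\sigma}^{2}\,P_{\sigma}h\,\dlog{\sigma}\ud a\\
&\lesssim\|U\|_{E^{p}}^{2}\|Mh\|_{L^{(p/2)'}(\Sp)}\lesssim\|U\|_{E^{p}}^{2}.
\end{align*}
Taking the supremum over $h$ proves \eqref{eq:Pbounded} for $p\geq2$. If $p<2$ and $U'\geq0$, then $\iint(PU)U'=\iint U(PU')\lesssim\|U\|_{E^{p}}\|U'\|_{E^{p'}}$, with integrals taken against $\mathrm{d}a\,\dlog{\sigma}$. Now \eqref{eq:Pbounded} follows from the converse of H\"older's inequality.
\end{proof}

\section{Wave packets and their transforms}\label{sec:packets}

We now set up the two families of wave packets, with the conventions of \cite{HPR,Roz}, and show that each controls the other.

\subsection{Wave packets}\label{subsec:packets}

Let $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ be radial and non-negative. We assume that $\ph=1$ near $0$, that $\supp\ph\subseteq\{|\zeta|\leq1\}$ and $\supp\Psi\subseteq\{\frac12\leq|\zeta|\leq2\}$, and that $\int_{0}^{\infty}\Psi(\sigma\zeta)^{2}\dlog{\sigma}=1$ for $\zeta\neq0$. For $\w\in S^{n-1}$, $\sigma>0$ and $\zeta\neq0$, put $\Psi_{\sigma}(\zeta):=\Psi(\sigma\zeta)$ and
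\[
\ph_{\w,\sigma}(\zeta):=c_{\sigma}\,\ph\Big(\frac{\hat{\zeta}-\w}{\sqrt{\sigma}}\Big),\qquad
c_{\sigma}:=\Big(\int_{S^{n-1}}\ph\Big(\frac{e_{1}-\nu}{\sqrt{\sigma}}\Big)^{2}\ud\nu\Big)^{-1/2}.
\]
The wave packets and the parabolic cutoffs, all extended by zero at the origin, are
\[
\psi_{\w,\sigma}:=\Psi_{\sigma}\ph_{\w,\sigma},\qquad
\ph_{\w}:=\int_{0}^{4}\psi_{\w,\tau}\dlog{\tau},\qquad
\theta_{\w,\sigma}:=\Psi_{\sigma}\ph_{\w}.
\]

Since $\ph$ is radial, the number $\kappa_{\tau}:=\int_{S^{n-1}}\ph_{\nu,\tau}(\zeta)\ud\nu>0$ does not depend on $\zeta\neq0$. A spherical cap of radius $\rho\leq3$ has measure comparable to $\rho^{n-1}$, so
\begin{equation}\label{eq:size}
c_{\tau}\eqsim\tau^{-\frac{n-1}{4}}\quad\text{and}\quad\kappa_{\tau}\eqsim\tau^{\frac{n-1}{4}}\qquad(0<\tau\leq8).
\end{equation}
Only those $\tau$ with $\frac12\leq\tau|\zeta|\leq2$ contribute to $\ph_{\w}(\zeta)$. Hence $\ph_{\w}(\zeta)$ is smooth in $(\w,\zeta)$ with derivatives of polynomial growth, and $\ph_{\w}(D)$ acts on $\Sw'(\Rn)$. For the same reason, the positive function $m(\zeta):=\int_{0}^{\infty}\kappa_{\tau}\Psi(\tau\zeta)\dlog{\tau}$ on $\Rn\setminus\{0\}$ satisfies
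\begin{equation}\label{eq:m}
\int_{S^{n-1}}\ph_{\nu}(\zeta)\ud\nu=m(\zeta)\qquad(|\zeta|\geq\tfrac12).
\end{equation}

The low-frequency cutoff in the definition of $\Hp$ is
\[
r:=\Big(1-\int_{0}^{1}\Psi_{\sigma}^{2}\dlog{\sigma}\Big)^{1/2}\in C^{\infty}_{c}(\Rn)
\]
(see \cite[Section 4]{HPR}). It equals $1$ for $|\zeta|\leq\frac12$ and $0$ for $|\zeta|\geq2$, so $r=qr$. For $f\in\Sw'(\Rn)$ and $0<\sigma<1$ set
\[
W_{\sigma}f(x,\w):=\psi_{\w,\sigma}(D)f(x),\qquad V_{\sigma}f(x,\w):=\theta_{\w,\sigma}(D)f(x),
\]
and for $\sigma\geq1$ set
\[
W_{\sigma}f(x,\w):=V_{\sigma}f(x,\w):=|S^{n-1}|^{-1/2}\ind_{[1,e]}(\sigma)\,r(D)f(x).
\]
Then $Wf:=(W_{\sigma}f)_{\sigma>0}$ and $Vf:=(V_{\sigma}f)_{\sigma>0}$ are measurable and locally bounded on $\Sp\times(0,\infty)$.

\begin{definition}
For $p\in(1,\infty)$, $\Hp$ is the space of those $f\in\Sw'(\Rn)$ for which $\|f\|_{\Hp}:=\|Wf\|_{T^{p}}$ is finite.
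\end{definition}

\subsection{A kernel bound}

The multipliers that convert one family of packets into the other are smooth functions of $\sigma\zeta$ and $(\hat{\zeta}-\w)/\sqrt{\sigma}$. A parabolic rescaling takes care of all such functions at once.

\begin{lemma}\label{lem:kernel}
Let $H\in C^{\infty}(\Rn\times\Rn)$ be supported in
\[
K:=\{(u,v)\mid\tfrac14\leq|u|\leq4,\ |v|\leq3\}.
\]
For $\w\in S^{n-1}$ and $0<\sigma<1$, define $\eta\in C^{\infty}_{c}(\Rn\setminus\{0\})$ by
\begin{equation}\label{eq:form}
\eta(\zeta):=H\Big(\sigma\zeta,\frac{\hat{\zeta}-\w}{\sqrt{\sigma}}\Big).
\end{equation}
Then, for all $x,y\in\Rn$ and all $\nu\in S^{n-1}$ with $|\nu-\w|\leq6\sqrt{\sigma}$,
\[
|\F^{-1}\eta(x-y)|\lesssim\sigma^{\frac{n-1}{2}}\|H\|_{C^{2n+1}}\,k_{\sigma}((x,\w),(y,\nu)).
\]
\end{lemma}

\begin{proof}
After rotating and normalizing, we may assume that $\w=e_{1}$ and $\|H\|_{C^{2n+1}}=1$. Put $t:=\sqrt{\sigma}$ and $\Lambda\xi:=(\xi_{1}/t^{2},\xi'/t)$ for $\xi=(\xi_{1},\xi')\in\mathbb{R}\times\mathbb{R}^{n-1}$. Then $\eta(\Lambda\xi)=H(u,v)$, where
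\[
u=(\xi_{1},t\xi'),\qquad v_{1}=\frac{\xi_{1}-|u|}{t|u|},\qquad v'=\frac{\xi'}{|u|}.
\]
On the support of $\eta\circ\Lambda$ one has $(u,v)\in K$, and therefore $|\xi_{1}|\leq4$ and $|\xi'|\leq12$. On this set each $\xi$-derivative of $u$, $|u|$, $|u|^{-1}$ and $v'$ is bounded uniformly in $t$. The same is clear for $v_{1}$ if $t\geq\frac13$. If $t<\frac13$, then $\xi_{1}=|u|(1+tv_{1})>0$, and the bounds for $v_{1}$ follow from
\[
v_{1}=-\frac{t|\xi'|^{2}}{|u|(|u|+\xi_{1})}.
\]
So $\eta\circ\Lambda$ is supported in a fixed ball and $\|\eta\circ\Lambda\|_{C^{2n+1}}\lesssim1$. With $z:=x-y$, it follows that
\[
|\F^{-1}\eta(z)|=\det(\Lambda)\,|\F^{-1}(\eta\circ\Lambda)(\Lambda z)|\lesssim\sigma^{-\frac{n+1}{2}}(1+|\Lambda z|)^{-2n-1}.
\]
This suffices, because $\sigma^{-1}d((x,\w),(y,\nu))^{2}\lesssim|\Lambda z|^{2}+|\Lambda z|+1$ by \eqref{eq:metric}.
\end{proof}

\subsection{Change of wave packets at a fixed scale}

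The next proposition is the heart of the argument.

\begin{proposition}\label{prop:exchange}
For all $f\in\Sw'(\Rn)$ and $\sigma>0$ one has, everywhere on $\Sp$,
\[
|V_{\sigma}f|\lesssim P_{\sigma}W_{\sigma}f\quad\text{and}\quad|W_{\sigma}f|\lesssim P_{\sigma}V_{\sigma}f.
\]
\end{proposition}

\begin{proof}
For $\sigma>e$ all terms vanish. For $1\leq\sigma\leq e$, \eqref{eq:metric} gives $k_{\sigma}((x,\w),(y,\nu))\eqsim(1+|x-y|)^{-2n-1}$, and both claims follow from $r(D)f=(\F^{-1}q)\ast r(D)f$.

Now let $\sigma<1$ and $\w\in S^{n-1}$. Fix a $\chi\in C^{\infty}_{c}(\Rn)$ that is supported in $\{\frac14\leq|u|\leq4\}$ and equals $1$ on $\supp\Psi$. By the definition of $\kappa_{\sigma}$ and by \eqref{eq:m}, one has $\int\psi_{\nu,\sigma}\ud\nu=\kappa_{\sigma}\Psi_{\sigma}$ and $\int\theta_{\nu,\sigma}\ud\nu=m\Psi_{\sigma}$. Hence
\begin{equation}\label{eq:repro}
\begin{aligned}
\theta_{\w,\sigma}&=\int_{S^{n-1}}\eta_{1}\psi_{\nu,\sigma}\ud\nu,&\qquad\eta_{1}(\zeta)&:=\chi(\sigma\zeta)\,\ph_{\w}(\zeta)/\kappa_{\sigma},\\
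\psi_{\w,\sigma}&=\int_{S^{n-1}}\eta_{2}\theta_{\nu,\sigma}\ud\nu,&\qquad\eta_{2}(\zeta)&:=\chi(\sigma\zeta)\,\ph_{\w,\sigma}(\zeta)/m(\zeta).
\end{aligned}
\end{equation}

Substitute $\tau=s\sigma$ in the integrals defining $\ph_{\w}$ and $m$, and note that $\chi(u)\Psi(su)=0$ unless $\frac18\leq s\leq8$. This shows that $\eta_{1}$ and $\eta_{2}$ have the form \eqref{eq:form}, with
\begin{align*}
H_{1}(u,v)&=\frac{\chi(u)}{\kappa_{\sigma}}\int_{1/8}^{\min(8,4/\sigma)}c_{s\sigma}\Psi(su)\,\ph\Big(\frac{v}{\sqrt{s}}\Big)\dlog{s},\\
H_{2}(u,v)&=c_{\sigma}\chi(u)\ph(v)\Big(\int_{1/8}^{8}\kappa_{s\sigma}\Psi(su)\dlog{s}\Big)^{-1}.
\end{align*}
Both functions are supported in $K$. For $u\in\supp\chi$ the last integral is comparable to $\sigma^{(n-1)/4}$, by \eqref{eq:size} and because $\int_{0}^{\infty}\Psi(su)\dlog{s}$ is a positive constant. Each of its $u$-derivatives is $O(\sigma^{(n-1)/4})$. Another application of \eqref{eq:size} now gives
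\[
\|H_{1}\|_{C^{2n+1}}+\|H_{2}\|_{C^{2n+1}}\lesssim\sigma^{-\frac{n-1}{2}}.
\]

The functions $\eta_{1}$ and $\eta_{2}$ vanish unless $|\hat{\zeta}-\w|\leq3\sqrt{\sigma}$, and by \eqref{eq:repro} so do $\theta_{\w,\sigma}$ and $\psi_{\w,\sigma}$. As this holds for every $\w$, only directions with $|\nu-\w|\leq6\sqrt{\sigma}$ contribute to \eqref{eq:repro}. The integrands there are continuous functions of $\nu$ with values in $\Sw(\Rn)$, so we may apply the first identity to $f$ and obtain
\[
V_{\sigma}f(x,\w)=\int_{|\nu-\w|\leq6\sqrt{\sigma}}\int_{\Rn}\F^{-1}\eta_{1}(x-y)\,W_{\sigma}f(y,\nu)\ud y\ud\nu.
\]
The second identity gives the same formula with $\eta_{2}$ in place of $\eta_{1}$ and with $V$ and $W$ interchanged. By Lemma \ref{lem:kernel}, both kernels are bounded by a multiple of $k_{\sigma}((x,\w),(y,\nu))$.
\end{proof}

\section{The characterization of Hardy spaces for FIOs}\label{sec:char}

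What is left is Littlewood--Paley theory on $\Rn$, applied in each direction separately.

\subsection{Proof of the main theorem}

Let $p\in(1,\infty)$. For $g\in\Sw'(\Rn)$ set
\[
\Ga g:=\Big(\int_{0}^{1}|\Psi_{\sigma}(D)g|^{2}\dlog{\sigma}\Big)^{1/2}.
\]
The Littlewood--Paley inequality states that $\|\Ga g\|_{p}\lesssim\|g\|_{p}$ \cite[Section I.6.3]{Stein93}. In the usual way it implies
\begin{equation}\label{eq:LP}
\|g\|_{p}\eqsim\|r(D)g\|_{p}+\|\Ga g\|_{p}\qquad(g\in\Sw'(\Rn)).
\end{equation}
Indeed, if $\F h\in C^{\infty}_{c}(\Rn)$, then the definition of $r$ and the inequality for $p'$ give
\begin{align*}
|\lb g,h\rb|&=\Big|\lb r(D)g,r(D)h\rb+\int_{0}^{1}\lb\Psi_{\sigma}(D)g,\Psi_{\sigma}(D)h\rb\dlog{\sigma}\Big|\\
&\lesssim\big(\|r(D)g\|_{p}+\|\Ga g\|_{p}\big)\|h\|_{p'},
\end{align*}
and such $h$ are dense in $\Sw(\Rn)$.

Since norms may be infinite, the following statement contains both assertions of Theorem \ref{thm:intro}.\footnote{The function $\w\mapsto\|\ph_{\w}(D)f\|_{p}$ is lower semicontinuous, hence measurable. If it is finite almost everywhere, then $\lim_{j\to\infty}q(D/j)\ph_{\w}(D)f(x)$ is a jointly measurable version of $\ph_{\w}(D)f(x)$.}

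\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. For all $f\in\Sw'(\Rn)$,
\[
\|Wf\|_{T^{p}}\eqsim\|q(D)f\|_{p}+N(f),\quad\text{where }N(f):=\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{p}^{p}\ud\w\Big)^{1/p}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:exchange}, the first inequality of Lemma \ref{lem:transfer} gives $\|Wf\|_{T^{p}}\lesssim\|Vf\|_{E^{p}}$, and the second gives $\|Vf\|_{E^{p}}\lesssim\|Wf\|_{T^{p}}$. Splitting $\|Vf\|_{E^{p}}$ at $\sigma=1$, we find
\begin{equation}\label{eq:vertical}
\|Wf\|_{T^{p}}\eqsim\|r(D)f\|_{p}+\Big(\int_{S^{n-1}}\|\Ga(\ph_{\w}(D)f)\|_{p}^{p}\ud\w\Big)^{1/p}.
\end{equation}
The functions $q\ph_{\w}$ form a bounded subset of $C^{\infty}_{c}(\Rn)$. So by Young's inequality
\[
\|r(D)\ph_{\w}(D)f\|_{p}=\|(q\ph_{\w})(D)r(D)f\|_{p}\lesssim\|r(D)f\|_{p},
\]
uniformly in $\w$. Together with \eqref{eq:LP} for $g=\ph_{\w}(D)f$, this turns \eqref{eq:vertical} into
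\[
\|Wf\|_{T^{p}}\eqsim\|r(D)f\|_{p}+N(f).
\]

It remains to replace $r$ by $q$. Since $r=rq$, one has $\|r(D)f\|_{p}\lesssim\|q(D)f\|_{p}$. For the converse, note that the smooth function $\mu:=r+\int_{S^{n-1}}\ph_{\nu}\ud\nu$ is strictly positive: $\mu\geq1$ for $|\zeta|\leq\frac12$, and $\mu\geq m>0$ elsewhere by \eqref{eq:m}. Thus $q/\mu\in C^{\infty}_{c}(\Rn)$, and
\[
q(D)f=(q/\mu)(D)\,r(D)f+\int_{S^{n-1}}(q/\mu)(D)\,\ph_{\nu}(D)f\ud\nu.
\]
The inequalities of Minkowski, Young and H\"older give $\|q(D)f\|_{p}\lesssim\|r(D)f\|_{p}+N(f)$.
\end{proof}

\subsection{Additional remarks}

\begin{remark}
The proof also gives the vertical square function characterization \cite[Corollary 4.5]{Roz}, which is \eqref{eq:vertical} with $q$ in place of $r$. Indeed, we have shown that $\|r(D)f\|_{p}\lesssim\|q(D)f\|_{p}\lesssim\|Wf\|_{T^{p}}$.
\end{remark}

\begin{remark}
In \cite[Section 4]{Roz} the supports of $\ph$ and $\Psi$ are restricted to $\{|\zeta|\leq\frac14\}$ and $\{\frac45\leq|\zeta|\leq\frac54\}$, to leave room for a second system of cutoffs. Our assumptions include that case, and the restriction plays no role here. The hypothesis $1<p<\infty$ is essential for \eqref{eq:Pbounded} and \eqref{eq:LP}. For $p\leq1$ we refer to \cite{FLRS,LRS}.
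\end{remark}

\end{document}
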